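\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Local Asymptotic Mixed Normality for Diffusions under H\"ormander's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We study local asymptotic mixed normality (LAMN) for diffusions that satisfy H\"ormander's condition, of any step, and are observed at high frequency on a fixed interval. The parameter may enter every coefficient. Its components have rates $n^{k/2}$, with integers $k$ determined by Lie brackets. The information is the time integral of the Fisher information of a nilpotent tangent model, which need not be Gaussian, and we identify its kernel. For equiregular analytic models, LAMN holds in suitable coordinates on an open dense set of parameters, unless some direction acts only as a Girsanov drift. An example shows that H\"ormander's condition alone does not imply LAMN at any rate. Our results contain the complete-observation theorem of Fukasawa and Ogihara and remove its structural assumptions.

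\section{Introduction}

Lower bounds for the risk of estimators are usually derived from a quadratic expansion of the log-likelihood ratio. H\'ajek \cite{haj70,haj72} obtained such bounds under {\it local asymptotic normality} (LAN). Jeganathan \cite{jeg82,jeg83} obtained them under {\it local asymptotic mixed normality} (LAMN), where the information may be random. The second notion is the relevant one for a diffusion sampled on a fixed interval.

Gobet \cite{gob01} proved LAMN for elliptic diffusions, and Gloter and Gobet \cite{gg08} proved it for local means of a scalar diffusion. Both proofs use Gaussian bounds for densities. Fukasawa and Ogihara \cite{fo} avoided these bounds by combining Malliavin calculus with Jeganathan's $L^2$ regularity condition. Their Theorem~2.4 (we quote the arXiv version throughout) is, to our knowledge, the most general LAMN result for completely observed degenerate diffusions. It has four restrictions. The range of the diffusion coefficient is a fixed subspace. A single bracket with the drift must supply all the other directions. The drift of the smooth component contains no parameter. Finally, their Condition (C2) imposes kernel inclusions, which make the parameter derivative of a Gaussian approximation a linear function of that approximation.

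Estimators have been constructed beyond this class, in ergodic settings. See Gloter and Yoshida \cite{gy21} for parameters in the smooth component, and Iguchi, Beskos and Graham \cite{ibg} for models with three levels of smoothness. These models are still locally Gaussian, while a general hypoelliptic diffusion is not.

We obtain four results. First, we prove the mixed normal expansion of the likelihood under H\"ormander's condition, with none of the four restrictions, no Gaussian approximation and no constant rank assumption (Theorem~\ref{thm:main}). Second, we give an algebraic description of the kernel of the information, which decides whether a rate is exact (Theorem~\ref{thm:kernel}). Third, for equiregular models we find exact rates at generic parameter values, however the coefficients depend on the parameter (Theorem~\ref{thm:equi}). For chains of any length the information is explicit (Corollary~\ref{cor:chain}). Fourth, we disprove the statement that H\"ormander's condition always gives LAMN (Proposition~\ref{prop:counter}). We do not treat partial observations, which are the subject of \cite[Theorem~2.5]{fo}, and we do not construct efficient estimators.

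Several ingredients are borrowed. The representation of the score by a Skorokhod integral is due to Gobet, and its use for $L^2$ regularity follows \cite{fo}. Ivanenko and Kulik \cite{ik} treat zeros of densities by regularization. Cl\'ement, Gloter and Nguyen \cite{cgn} identify a non-Gaussian limit of the Fisher information through Malliavin weights, for equations with stable noise. The Malliavin matrix in a frame of brackets comes from Kusuoka and Stroock \cite{ks87} and Kusuoka \cite{kus03}. Nilpotent approximation comes from \cite{rs76,her91,bel96}. The main new step is to write the parameter perturbation in the same rescaled frame of brackets. This bounds the one-step score uniformly, even where ranks change. A compactness argument then identifies the limit of the information point by point.

Section~\ref{sec:main} states the results. Section~\ref{sec:mall} develops the Malliavin estimates and proves Theorem~\ref{thm:main}. The remaining proofs are in the appendices.

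\section{Main results}\label{sec:main}

\subsection{The LAMN property via a tangent model}

Let $O\subset\R^m$ and $\Theta\subset\R^d$ be open, and let $V_0^\theta,\dots,V_r^\theta$ be vector fields on $O$, smooth in $(x,\theta)$. Let $W$ be an $r$-dimensional Wiener process and put $W^0_t=t$. We consider
\begin{equation}\label{sde}
dX_t^\theta=\sum_{j=0}^rV_j^\theta(X_t^\theta)\circ dW_t^j,\qquad X_0^\theta=x_0\in O,
\end{equation}
sent to a cemetery point when it leaves $O$ or explodes. Every It\^o equation with smooth coefficients has this form. The generator is $L^\theta=V_0^\theta+\frac12\sum_{i\ge1}(V_i^\theta)^2$. Let $P_{\theta,n}$ be the law of $(X^\theta_{j/n})_{j=0}^n$. We fix $\theta_0\in\Theta$ and omit it from the notation.

Given positive definite matrices $r_n$, let $\Lambda_n(h)=\log(dP_{\theta_0+r_nh,n}/dP_{\theta_0,n})$, where the derivative is that of the absolutely continuous part. We use the terminology of \cite{fo}.

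\begin{description}
\item[Condition (L).] There are statistics $\Delta_n$ and $T_n\ge0$ such that, under $P_{\theta_0,n}$,
\[
\Lambda_n(h)-h^\top\Delta_n+\tfrac12h^\top T_nh\overset{P}{\to}0\quad(h\in\R^d),\qquad
(\Delta_n,T_n)\overset{d}{\to}(\Gamma^{1/2}\mathcal N,\Gamma),
\]
where $\mathcal N$ is standard normal and independent of the random matrix $\Gamma$.
\end{description}
The LAMN property means that (L) holds with $\Gamma$ almost surely positive definite.

A {\it word} is a sequence $I=(i_1,\dots,i_p)$ in $\{0,\dots,r\}$ with $i_1\neq0$. Put $\nu_0=1$ and $\nu_i=0$ for $i\ge1$. The letter $j$ has weight $1+\nu_j$, and $|I|$ is the total weight of $I$. Define $V_{(i)}=V_i$ and $V_{Ij}=[V_j,V_I]$. Let $\M_k$ be the $C^\infty(O)$-module generated by the $V_I$ with $|I|\le k$, and let $\D_k(x)=\{Y(x):Y\in\M_k\}$. By Jacobi's identity, $[V_J,V_I]$ is a combination, with constant coefficients, of brackets of weight $|I|+|J|$. Hence
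\begin{equation}\label{filt}
[\M_k,\M_l]\subset\M_{k+l},\qquad[V_0,\M_k]\subset\M_{k+2}.
\end{equation}

\begin{description}
\item[Assumption (H1).] Almost surely $X$ stays in $O$ during $[0,1]$, and $\bigcup_k\D_k(x)=\R^m$ for every $x\in O$.
\item[Assumption (H2).] The integers $k_1,\dots,k_d\ge1$ satisfy the following, where $\langle\alpha\rangle=\sum_ak_a\alpha_a$. At $\theta_0$, for $0\le j\le r$,
\[
\partial_{\theta_a}V_j\in\M_{k_a+\nu_j}\quad(1\le a\le d),\qquad
\partial_\theta^\alpha V_j\in\M_{\langle\alpha\rangle+\nu_j-1}\quad(|\alpha|\ge2).
\]
\end{description}

\begin{remark}\label{rem:smooth}
Suppose that $\D_\ell(x)=\R^m$ for all $x$. Then (H2) holds with every $k_a=\ell$, so its role is to select a scale. In this case the proof of Theorem~\ref{thm:main} uses only the derivatives $\partial_x^\beta\partial_\theta^\alpha V_j^\theta$ with $|\alpha|\le\ell$, and their continuity.
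\end{remark}

Fix $x\in O$. Define $w_1\le\dots\le w_m$ by $\#\{b:w_b\le k\}=\dim\D_k(x)$, and put $\mathsf d_\ep=\mathrm{diag}(\ep^{-w_b})$ and $w(\beta)=\sum_bw_b\beta_b$. We can choose brackets $Z_b=V_{I_b}$ with $|I_b|=w_b$ that form a basis of $\R^m$ at $x$. We write $Z^\beta=Z_1^{\beta_1}\cdots Z_m^{\beta_m}$.

A chart $\psi$ near $x$ with $\psi(x)=0$ is {\it privileged} if, for all $k$ and $Y\in\M_k$, the limit
\[
Y^{[k]}=\lim_{\ep\to0}\ep^k(\mathsf d_\ep\psi)_*Y
\]
exists in $C^\infty_{\rm loc}(\R^m)$. Such charts exist (Lemma~\ref{lem:chart}). The $b$th component of $Y^{[k]}$ is a homogeneous polynomial of weighted degree $w_b-k$, and it is zero if $w_b<k$. To take the drift into account, we use the finite sum
\[
Y_t^{[k]}=\sum_{p\ge0}\frac{t^p}{p!}(\mathrm{ad}_{V_0}^pY)^{[k+2p]}.
\]
It vanishes if $Y\in\M_{k-1}$. The {\it tangent model} at $x$ is the family of laws of $\hat X_1^h$, where $h\in\R^d$, $\hat X_0^h=0$ and
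\begin{equation}\label{tangent}
d\hat X^h_t=\sum_{i=1}^r(V_i)^{[1]}_t(\hat X_t^h)\circ dW^i_t+\sum_{a=1}^d\sum_{j=0}^rh_a(\partial_{\theta_a}V_j)_t^{[k_a+\nu_j]}(\hat X_t^h)\circ dW_t^j.
\end{equation}
This system is triangular and polynomial. It is solved by iterated integrals, so its solution has moments of all orders.

\begin{theorem}\label{thm:main}
Assume (H1) and (H2).
\begin{enumerate}
\item For every $x\in O$, the tangent model is differentiable in quadratic mean at $h=0$. Its Fisher information $\I(x)$ does not depend on the chart, and $\I$ is measurable and locally bounded.
\item Condition (L) holds with
\[
r_n=\mathrm{diag}(n^{-k_1/2},\dots,n^{-k_d/2}),\qquad\Gamma=\int_0^1\I(X_t)\,dt.
\]
The convergence in law holds jointly with $X$, with $\mathcal N$ independent of $X$.
\end{enumerate}
\end{theorem}

\begin{example}[A non-Gaussian tangent model]
On $\R^3$, let $V_1=\partial_1-\frac12x_2\partial_3$, $V_2=\partial_2+\frac12x_1\partial_3$ and $V_0^\theta=\theta\partial_3$. Then (H2) holds with $k_1=1$. The tangent model is the law of $(W^1_1,W^2_1,\mathsf a+h)$, where $\mathsf a$ is L\'evy's area. So this drift parameter satisfies LAN at rate $\sqrt n$. Since $\mathsf a$ is not Gaussian, the Cram\'er--Rao inequality is strict and gives $\I>1/\mathrm{Var}(\mathsf a)=4$.
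\end{example}

\begin{example}[Moving range and changing rank]
For $dX^1=dW$, $dX^2=X^1dt+\theta\,dW$, we have $k_1=3$ and $\I=12$, so the rate is $n^{3/2}$. For $dX^1=dW^1$, $dX^2=\theta X^1dW^2$ with $\theta_0>0$, the rank of the diffusion coefficient drops on $\{x_1=0\}$. Here $k_1=1$ and $\Gamma=2/\theta_0^2$ for every starting point.
\end{example}

\subsection{Exact rates and equiregular models}

A point $x$ is {\it regular} if every $\dim\D_k$ is constant near $x$. Near such a point, the $Z_b$ with $w_b\le k$ form a basis of $\M_k$. By (H2) and (\ref{filt}), there is then a unique expansion
\[
\partial_{\theta_a}L=\sum_{1\le|\beta|\le2,\ w(\beta)\le k_a+1}\lambda_{a\beta}Z^\beta
\]
with smooth coefficients. We define the {\it symbol} $\s_a(x)=(\lambda_{a\beta}(x)1_{\{w(\beta)=k_a+1\}})_\beta$.

\begin{theorem}\label{thm:kernel}
Assume (H1) and (H2). At every regular point $x$,
\[
\mathrm{Ker}\,\I(x)=\Big\{h:\sum_ah_a\s_a(x)=0\Big\}.
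\]
In particular, LAMN holds if $x_0$ is regular and $\s_1(x_0),\dots,\s_d(x_0)$ are linearly independent.
\end{theorem}

The theorem also shows that linear relations among the symbols do not depend on the frame $(Z_b)$.

We call the model {\it equiregular} if (H1) holds at every $\theta$ and $\dim\D_k^\theta(x)$ depends only on $k$. A direction $u\in\R^d\setminus\{0\}$ is a {\it Girsanov direction} at $\theta_0$ if the operator $\partial_uL=\sum_au_a\partial_{\theta_a}L$ is a vector field in $\M_1$. To first order, such a direction changes only the drift, and only within the range of the diffusion coefficient. This is the classical case of a drift that cannot be estimated consistently on a fixed interval.

\begin{theorem}\label{thm:equi}
Let the model be equiregular. There is an open dense set $\Theta'\subset\Theta$ with the following property. For each $\theta_0\in\Theta'$ there are smooth local coordinates of $\Theta$ and integers $k_a$ for which (H2) holds, and hence so does (L). For $d=1$ the original coordinate can be used. If there is no Girsanov direction at $\theta_0$, then:
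\begin{enumerate}
\item no nontrivial combination $\sum_ah_a\s_a$ vanishes identically on $O$;
\item $\Gamma$ is positive definite exactly on the event that no such combination vanishes along the whole path of $X$;
\item if $O$ is connected and the fields $V_j$ and $\partial_{\theta_a}V_j$ are real analytic in $x$, then LAMN holds.
\end{enumerate}
\end{theorem}

\subsection{The LAMN property for chains}

Let $x=(x^1,\dots,x^N)$ with $x^l\in\R^{m_l}$, and let $\theta=(\theta^1,\dots,\theta^N)$, where some blocks of $\theta$ may be empty. Consider the It\^o system with smooth coefficients
\begin{equation}\label{chain}
\begin{split}
dX^1&=b^1(X,\theta)\,dt+\sigma(X,\theta)\,dW,\\
dX^l&=b^l(X^{l-1},\dots,X^N;\theta^l,\dots,\theta^N)\,dt\qquad(2\le l\le N).
\end{split}
\end{equation}
Such chains were studied by Delarue and Menozzi \cite{dm10}. Put $\Sigma=\sigma\sigma^\top$, $B_1=\mathrm{Id}$, $B_l=(\partial_{x^{l-1}}b^l)B_{l-1}$ and $\Sigma_l=B_l\Sigma B_l^\top$. Let $\iota_l:\R^{m_l}\to\R^m$ be the inclusion. Let $\mathsf A$ be the block matrix with $(l,l-1)$ blocks $\partial_{x^{l-1}}b^l$ and all other blocks zero. Define
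\[
K=\int_0^1e^{t\mathsf A}\iota_1\Sigma\iota_1^\top e^{t\mathsf A^\top}dt,\qquad
M=\int_0^1e^{t\mathsf A}dt\,\big(\iota_2\partial_{\theta^2}b^2,\dots,\iota_N\partial_{\theta^N}b^N\big).
\]

\begin{corollary}\label{cor:chain}
Suppose that at $\theta_0$ the process stays in $O$, and that on $O$ the matrix $\Sigma$ is positive definite and $\partial_{x^{l-1}}b^l$ has rank $m_l$ for $l\ge2$. Then (L) holds with scale $n^{-1/2}$ for $\theta^1$ and $n^{-(l-1)}$ for $\theta^l$, $l\ge2$. Moreover, $\I=\mathrm{diag}(\I^1,M^\top K^{-1}M)$, where
\[
[\I^1]_{aa'}=\frac12\sum_{l=1}^N\mathrm{tr}\big(\Sigma_l^{-1}\partial_{\theta^1_a}\Sigma_l\,\Sigma_l^{-1}\partial_{\theta^1_{a'}}\Sigma_l\big).
\]
\end{corollary}

\begin{remark}
Take $N=2$ and $\theta=\theta^1$. After a fixed rotation this is the model of \cite[Theorem~2.4]{fo}, and $\Gamma$ is the matrix found there. By Remark~\ref{rem:smooth}, three derivatives in $\theta$ suffice, as in that theorem. Of its Condition (C2), only the full rank of $\partial_{x^1}b^2$ is needed. If $\theta^2$ is present, its information density is $12(\partial_{\theta^2}b^2)^\top\Sigma_2^{-1}\partial_{\theta^2}b^2$. This is the fixed-interval counterpart of the expression in \cite{gy21}.
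\end{remark}

\subsection{Failure of the LAMN property}

Neither equiregularity nor the exceptional set $\Theta\setminus\Theta'$ can be omitted from Theorem~\ref{thm:equi}.

\begin{proposition}\label{prop:counter}
Let $\Theta=\R$ and $O=\R^5$. Consider $X_0=0$ and
\begin{gather*}
dX^1=dW^1,\qquad dX^2=(2+\tanh X^1)\,dt,\qquad dX^3=X^2dt,\\
dX^4=(X^2)^2dt,\qquad dX^5=(X^2-\theta)\,dW^2.
\end{gather*}
This model is analytic, satisfies (H1) and has no Girsanov direction. For every $\theta_0\in(0,1)$ and every sequence $r_n>0$, the LAMN property fails.
\end{proposition}

\begin{example}
The model $dX^1=e^\theta dW$, $dX^2=(X^1+\theta^2)\,dt$ is equiregular and analytic. The variables
\[
\sqrt n\,(X^1_{j/n}-X^1_{(j-1)/n}),\qquad
\sqrt{12n^3}\,\Big(X^2_{j/n}-X^2_{(j-1)/n}-\frac{X^1_{j/n}+X^1_{(j-1)/n}}{2n}\Big)
\]
are all independent, with laws $N(0,e^{2\theta})$ and $N(\sqrt{12n}\,\theta^2,e^{2\theta})$. At $\theta_0=0$ and $r_n=n^{-1/2}$, it follows that $\Lambda_n(h)$ converges in law to $2h\mathcal N_1-2h^2+\sqrt{12}\,h^2\mathcal N_2-6h^4$, with independent standard normal $\mathcal N_1,\mathcal N_2$. Smaller scales give a trivial limit and larger ones a singular limit. So LAMN fails at $0$, and the condition on higher derivatives in (H2) cannot be relaxed by one unit.
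\end{example}

\section{Malliavin calculus and the $L^2$ regularity condition}\label{sec:mall}

We write $D$ for the Malliavin derivative, $\delta$ for its adjoint, and $\mathbb D^\infty$ for the space of smooth functionals, as in \cite{nua06}. The space $C_b^\infty$ consists of the bounded smooth functions with all derivatives bounded. We use the convention $0/0=0$.

\subsection{Densities with zeros}

\begin{lemma}\label{lem:dqm}
(i) Let $p_n\ge0$ and $q_n$ converge in $L^1(\R^m)$ to $p$ and $q$, with $\sup_n\int q_n^4/p_n^3<\infty$. Then $q_n/\sqrt{p_n}\to q/\sqrt p$ in $L^2$.

(ii) For $0\le s\le s_0$, let $F_s$ be a random vector with density $p_s$, and let $E[G_s^4]\vee E[H_s^2]\le C^4$. Suppose that for every $f\in C_b^\infty$ the map $s\mapsto E[f(F_s)]$ is $C^2$, with first and second derivatives $E[f(F_s)G_s]$ and $E[f(F_s)H_s]$. Then $S(y)=E[G_0|F_0=y]$ satisfies
\[
\big\|\sqrt{p_s}-\sqrt{p_0}-\tfrac s2S\sqrt{p_0}\big\|_{L^2}\le C^2s^2.
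\]
\end{lemma}

\begin{proof}
(i) Passing to subsequences, we may assume convergence almost everywhere. For every Borel set $B$, the Cauchy--Schwarz inequality gives $\int_Bq_n^2/p_n\le C(\int_Bp_n)^{1/2}$. Thus the functions $q_n^2/p_n$ are uniformly integrable and tight, and their integrals over $\{p=0\}$ tend to zero. By Fatou's lemma, $q=0$ almost everywhere on that set. Vitali's theorem on $\{p>0\}$ completes the proof.

(ii) Let $\varphi_\eta$ be the centered Gaussian density with covariance $\eta\,\mathrm{Id}$. The function $\pi_s(y)=E[\varphi_\eta(y-F_s)]$ is positive and $C^2$ in $s$. H\"older's inequality gives $\int(\partial_s\pi_s)^4/\pi_s^3\le C^4$ and $\int(\partial_s^2\pi_s)^2/\pi_s\le C^4$. Hence
\[
\|\partial_s^2\sqrt{\pi_s}\|_{L^2}=\Big\|\frac{\partial_s^2\pi_s}{2\pi_s^{1/2}}-\frac{(\partial_s\pi_s)^2}{4\pi_s^{3/2}}\Big\|_{L^2}\le C^2.
\]
Taylor's formula proves the required inequality for $\pi_s$. As $\eta\to0$, we have $\pi_s\to p_s$ and $\partial_s\pi_s|_{s=0}\to Sp_0$ in $L^1$. Part (i) allows us to pass to the limit.
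\end{proof}

\subsection{Uniform estimates for one transition}

Until the last step of the proof of Theorem~\ref{thm:main}, we assume the following.

\begin{description}
\item[Assumption (H3).] We have $O=\R^m$ and $V_j\in C_b^\infty$, and the fields $V_j^\theta-V_j$ are supported in a fixed compact set. For some $\ell$, each coordinate field $\partial_b$ is a combination, with $C_b^\infty$ coefficients, of the $V_I$ with $I\in\A=\{I:|I|\le\ell\}$. Condition (H2) holds with $C_b^\infty$ coefficients.
\end{description}

Let $\V_\ep$ be the matrix with columns $\ep^{|I|}V_I$, $I\in\A$. Let $c=(c_0,\dots,c_r)$, with $c_j\in C_b^\infty(\R^m;\R^\A)$, range over a bounded subset of that space. Consider
\begin{equation}\label{xi}
d\xi_t=\sum_{j=0}^rY_j(\xi_t)\circ dW^j_t,\qquad\xi_0=x,\qquad Y_j=\ep^{1+\nu_j}V_j+s\V_\ep c_j.
\end{equation}
For $s=0$, the variable $\xi_1$ has the law at time $\ep^2$ of (\ref{sde}), with $\theta=\theta_0$, started from $x$.

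\begin{proposition}\label{prop:step}
There is $\ep_0>0$ such that the following hold for $0<\ep\le\ep_0$ and $0\le s\le\ep_0$, with constants independent of $\ep,s,x,c$.
\begin{enumerate}
\item For $G\in\mathbb D^\infty$, $f\in C_b^\infty$ and $I\in\A$, we have $|E[G\,\ep^{|I|}(V_If)(\xi_1)]|\le C_G\|f\|_\infty$. Moreover, $\xi_1$ has a density $p_x^{\ep,s}$.
\item There are centered variables $G_x^\ep[c]$, linear in $c$ and bounded in $L^4$, for which
\begin{equation}\label{dqm}
\Big\|\sqrt{p_x^{\ep,s}}-\sqrt{p_x^{\ep,0}}-\tfrac s2S_x^\ep[c]\sqrt{p_x^{\ep,0}}\Big\|_{L^2}\le Cs^2.
\end{equation}
Here $S_x^\ep[c](y)=E[G_x^\ep[c]\,|\,\xi_1=y]$, computed at $s=0$. If $c\to0$ in $C_b^\infty$, then $G_x^\ep[c]\to0$ in $L^4$, uniformly in $(\ep,x)$.
\item For fixed $x$ and $c$, the variable $G_x^\ep[c]$ converges in $L^4$ to an element of $\mathbb D^\infty$ as $\ep\to0$.
\end{enumerate}
\end{proposition}

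\begin{proof}
For $I\in\A$, we have $[\ep^{1+\nu_j}V_j,\ep^{|I|}V_I]=\ep^{|Ij|}V_{Ij}$. If $Ij\in\A$, this is a column of $\V_\ep$. Otherwise $|Ij|>\ell$, and by (H3) it is a combination of the columns with coefficients $O(\ep)$. Since $[V_J,V_I]$ is a constant combination of brackets of weight $|I|+|J|$, the same reasoning expresses $[\V_\ep c_j,\ep^{|I|}V_I]$ through the columns with bounded coefficients. Thus, column by column,
\begin{equation}\label{Q}
[Y_j,\V_\ep]=\V_\ep Q_j,\qquad Q_j=Q_j^0+\ep R_j+sR_j'.
\end{equation}
Here $R_j$ and $R_j'$ are polynomials in $\ep$ with coefficients bounded in $C_b^\infty$. The constant matrix $Q_j^0$ sends the basis vector $e_I$ to $e_{Ij}$ if $Ij\in\A$, and to zero otherwise.

Let $\mathsf J_t$ be the Jacobian of the flow of (\ref{xi}), and let $A_t$ solve
\[
dA_t=\sum_jA_tQ_j(\xi_t)\circ dW_t^j,\qquad A_0=\mathrm{Id}.
\]
By It\^o's formula and (\ref{Q}), $\mathsf J_t^{-1}\V_\ep(\xi_t)$ solves the same linear equation with initial value $\V_\ep(x)$. It therefore equals $\V_\ep(x)A_t$. For $i\ge1$ put $\phi_{(i)}=e_{(i)}+sc_i$, so that $Y_i=\V_\ep\phi_{(i)}$. Define
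\[
g^i_t=A_t\phi_{(i)}(\xi_t),\qquad
\gamma=\sum_{i=1}^r\int_0^1g_t^i(g_t^i)^\top dt,\qquad
\mathbf b=\sum_{j=0}^r\int_0^1A_tc_j(\xi_t)\circ dW_t^j.
\]
Variation of constants gives
\begin{equation}\label{three}
\begin{gathered}
D_t^i\xi_1=\mathsf J_1\V_\ep(x)g_t^i,\qquad
\partial_s\xi_1=\mathsf J_1\V_\ep(x)\mathbf b,\\
\ep^{|I|}V_I(\xi_1)=\mathsf J_1\V_\ep(x)A_1e_I.
\end{gathered}
\end{equation}

The equations for $\xi$, $A$, $A^{-1}$ and $\mathbf b$ have coefficients that are bounded and smooth in $\xi$, linear in the matrix variables, and polynomial in $(\ep,s)$. The standard estimates for such equations \cite[Section~2.2]{nua06} apply. They show that $A_1$, $g$, $\gamma$ and $\mathbf b$ are smooth in $(\ep,s)\in[0,1]^2$ with respect to every Malliavin--Sobolev norm, with bounds uniform in $x$ and $c$. By Lemma~\ref{lem:norris}, the same is true of $\gamma^{-1}$ on $[0,\ep_0]^2$.

For a random vector $v$ in $\R^\A$, put $u[v]_t^i=(g_t^i)^\top\gamma^{-1}v$. Then $\langle D\xi_1,u[v]\rangle=\mathsf J_1\V_\ep(x)v$. The chain rule and duality yield
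\begin{equation}\label{ibp}
E\big[G\,\nabla f(\xi_1)\cdot\mathsf J_1\V_\ep(x)v\big]=E\big[f(\xi_1)\,\delta(Gu[v])\big]
\end{equation}
for smooth $G$ and $v$. The choice $v=A_1e_I$ proves the inequality in Point~1. With $G=1$ and (H3), it gives $|E[\partial_bf(\xi_1)]|\le C_\ep\|f\|_\infty$. Hence $\xi_1$ has a density \cite[Lemma~2.1.1]{nua06}.

Now put $G_s=\delta(u[\mathbf b])$ and $H_s=\partial_sG_s+\delta(G_su[\mathbf b])$. By (\ref{three}) and (\ref{ibp}), the first two derivatives of $E[f(\xi_1)]$ in $s$ are $E[f(\xi_1)G_s]$ and $E[f(\xi_1)H_s]$. Both weights are uniformly bounded in every $L^p$. Lemma~\ref{lem:dqm} gives (\ref{dqm}) with $G_x^\ep[c]=G_0$. At $s=0$, only $\mathbf b$ depends on $c$, and it does so linearly and continuously. This proves Point~2. Point~3 follows from continuity at $\ep=0$.
\end{proof}

\subsection{Convergence of the information}

Write $\partial_{\theta_a}V_j=\sum_If_{ajI}V_I$ with $f_{ajI}\in C_b^\infty$, where $I\in\A$ and $|I|\le k_a+\nu_j$. Define $c^a$ by $[c^a_j]_I=f_{ajI}1_{\{|I|=k_a+\nu_j\}}$, and put $c^h=\sum_ah_ac^a$. Let
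\[
S_x^\ep=(S_x^\ep[c^a])_{a=1}^d,\qquad\I_\ep(x)=\int S_x^\ep(S_x^\ep)^\top p_x^{\ep,0}\,dy.
\]
By Proposition~\ref{prop:step}, $\I_\ep(x)$ is bounded uniformly in $\ep$ and $x$.

\begin{proposition}\label{prop:info}
For every $x$ and every privileged chart at $x$, the tangent model is differentiable in quadratic mean at $0$, and $\I_\ep(x)$ converges to its Fisher information as $\ep\to0$.
\end{proposition}

\begin{proof}
Let $\Psi_{\ep,t}=\mathsf d_\ep\circ\psi\circ e^{-\ep^2tV_0}$. For small $\ep$, its range contains any given ball. For $Y\in\M_k$,
\begin{equation}\label{push}
\ep^k(\Psi_{\ep,t})_*Y\to Y_t^{[k]}\quad\text{in }C^\infty_{\rm loc},\text{ uniformly in }t\in[0,1].
\end{equation}
Indeed, $(e^{-\tau V_0})_*Y=\sum_{p<\ell}\tau^p\,\mathrm{ad}_{V_0}^pY/p!+O(\tau^\ell)$ in $C^\infty_{\rm loc}$. For $\tau=\ep^2t$ the remainder is $O(\ep^{2\ell})$, and $\mathsf d_\ep$ enlarges it by at most $\ep^{-\ell}$.

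Take $c=c^h$ with $|h|\le1$, and fix $s\in[0,\ep_0]$. As long as it is defined, $\Psi_{\ep,t}(\xi_t)$ solves a Stratonovich equation whose fields are the images of $Y_0-\ep^2V_0,Y_1,\dots,Y_r$. By (\ref{push}), these converge to the fields of (\ref{tangent}) with parameter $sh$. That equation does not explode. Therefore $F_{\ep,s}=\Psi_{\ep,1}(\xi_1)$ is defined with probability tending to one, and $F_{\ep,s}\to\hat X_1^{sh}$ in probability.

We claim that, for each $G\in\mathbb D^\infty$,
\begin{equation}\label{tv}
E[G;F_{\ep,s}\in dy]\to E[G;\hat X_1^{sh}\in dy]\quad\text{in total variation}.
\end{equation}
By homogeneity, the matrix with columns $(Z_b)_1^{[w_b]}(y)$ is block triangular with constant diagonal blocks. The matrix with columns $(\psi_*Z_b)(0)$ is invertible. It is block triangular because the chart is privileged, and it has the same diagonal blocks. So the first matrix is invertible for all $y$.

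Put $Z_b^\ep=\ep^{w_b}(\Psi_{\ep,1})_*Z_b$. On a fixed ball $B$ and for small $\ep$, (\ref{push}) now allows us to write $\partial_{b'}=\sum_b\rho_b^\ep Z_b^\ep$, with $\rho_b^\ep$ bounded in $C^1(B)$. For $f\in C_c^\infty(B)$,
\[
\partial_{b'}f=\sum_b\big\{Z_b^\ep(\rho_b^\ep f)-(Z_b^\ep\rho_b^\ep)f\big\}.
\]
Point~1 of Proposition~\ref{prop:step} gives $|E[G\,\partial_{b'}f(F_{\ep,s})]|\le C_{G,B}\|f\|_\infty$. The densities of the measures on the left of (\ref{tv}) are thus bounded in $BV(B)$, and hence relatively compact in $L^1(B)$. These measures are tight and converge weakly to the right side. This proves (\ref{tv}).

Let $\pi_{\ep,s}$ be the subprobability density of $F_{\ep,s}$, and let $q_\ep$ be the density of $E[G_x^\ep[c^h];F_{\ep,0}\in dy]$. By (\ref{tv}) and Point~3 of Proposition~\ref{prop:step}, they converge in $L^1$. The first limit is the density $\hat p_{sh}$ of $\hat X_1^{sh}$. The second is a function $\hat q$ that is linear in $h$. Jensen's inequality bounds $\int q_\ep^4/\pi_{\ep,0}^3$, so $q_\ep/\sqrt{\pi_{\ep,0}}\to\hat q/\sqrt{\hat p_0}$ in $L^2$ by Lemma~\ref{lem:dqm}.

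Restrict (\ref{dqm}) to the domain of $\Psi_{\ep,1}$, change variables, and let $\ep\to0$. We obtain
\[
\big\|\sqrt{\hat p_{sh}}-\sqrt{\hat p_0}-\tfrac s2\hat q/\sqrt{\hat p_0}\big\|_{L^2}\le Cs^2
\]
uniformly in $|h|\le1$. This is differentiability in quadratic mean. Finally, by the bound on fourth moments, the event that $F_{\ep,0}$ is undefined contributes $o(1)$ to $\I_\ep(x)$. Hence
\[
h^\top\I_\ep(x)h=\int q_\ep^2/\pi_{\ep,0}+o(1)\to\int\hat q^2/\hat p_0.\qedhere
\]
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
Under (H3), Point~1 follows from Proposition~\ref{prop:info}. To prove Point~2, let $\ep=n^{-1/2}$ and $\theta_n=\theta_0+r_nh$.

\medskip\noindent
{\it Step 1: $L^2$ regularity.}
Taylor's formula gives
\[
\ep^{\nu_j}(V_j^{\theta_n}-V_j)=\sum_{1\le|\alpha|\le\ell}\ep^{\langle\alpha\rangle+\nu_j}\frac{h^\alpha}{\alpha!}\partial_\theta^\alpha V_j+o(\ep^\ell)\quad\text{in }C_b^\infty.
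\]
By (H2) and (H3), this equals $\V_\ep c_j^n$ with $c^n\to c^h$ in $C_b^\infty$. Indeed, the terms with $|\alpha|=1$ contribute $c^h+O(\ep)$, the other terms contribute $O(\ep)$, and the remainder contributes $o(1)$.

After rescaling time, a transition under $\theta_n$ is (\ref{xi}) with $s=\ep$ and $c=c^n$. Let $p_x$ and $p'_x$ be the transition densities under $\theta_0$ and $\theta_n$. Proposition~\ref{prop:step} yields
\begin{equation}\label{reg}
\sup_x\big\|\sqrt{p'_x}-\sqrt{p_x}-\tfrac\ep2h^\top S_x^\ep\sqrt{p_x}\big\|_{L^2}=o(\ep).
\end{equation}

\noindent
{\it Step 2: the expansion.}
Write $x_j=X_{j/n}$, and let $E_j$ be the conditional expectation given $x_0,\dots,x_{j-1}$. Put
\[
S_j=S^\ep_{x_{j-1}}(x_j),\qquad\Delta_n=\ep\sum_{j=1}^nS_j,\qquad T_n=\frac1n\sum_{j=1}^n\I_\ep(x_{j-1}),
\]
and $\zeta_j=(p'_{x_{j-1}}/p_{x_{j-1}})^{1/2}(x_j)-1$. The $S_j$ are martingale differences with bounded conditional fourth moments. By (\ref{reg}), uniformly in $j$,
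\begin{gather*}
E_j[(\zeta_j-\tfrac\ep2h^\top S_j)^2]=o(\ep^2),\\
2E_j[\zeta_j]=-\big\|\sqrt{p'_{x_{j-1}}}-\sqrt{p_{x_{j-1}}}\big\|_{L^2}^2=-\tfrac{\ep^2}4h^\top\I_\ep(x_{j-1})h+o(\ep^2).
\end{gather*}
It follows that $\max_j|\zeta_j|=o_P(1)$ and
\[
2\sum_j\zeta_j=h^\top\Delta_n-\tfrac14h^\top T_nh+o_P(1),\qquad\sum_j\zeta_j^2=\tfrac14h^\top T_nh+o_P(1).
\]
Thus $\Lambda_n(h)=2\sum_j\log(1+\zeta_j)=h^\top\Delta_n-\frac12h^\top T_nh+o_P(1)$.

\medskip\noindent
{\it Step 3: $T_n\to\Gamma$ in probability.}
By H\"ormander's theorem \cite{hor67}, $X_t$ has a density that is jointly continuous on $(0,\infty)\times\R^m$. For bounded measurable $g$ and $\tau,R>0$, both $E[n^{-1}\sum_j|g(x_{j-1})|]$ and $E[\int_0^1|g(X_t)|dt]$ are therefore at most
\[
C_{\tau,R}\int_{|y|\le R}|g|\,dy+\|g\|_\infty\Big(\tau+\frac1n+P\big(\sup_t|X_t|>R\big)\Big).
\]
Apply this to $\I_\ep-\I$, which tends to zero boundedly and pointwise. Then apply it to $\I-g$, where $g$ is a continuous approximation of $\I$ in $L^1_{\rm loc}$ with the same bound. The Riemann sums of $g(X_t)$ converge, and the claim follows.

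\medskip\noindent
{\it Step 4: mixed normality.}
We use a classical argument; see \cite{ly00}. Along a subsequence, $(\Delta_n,\Gamma,X)$ converges in law to some $(\Delta,\Gamma,X)$. Put $\mathcal Z=\exp(h^\top\Delta-\frac12h^\top\Gamma h)$. The product $\prod_j(1+\ep h^\top S_j)$ has mean one and second moment at most $(1+C/n)^n$. It converges in law to $\mathcal Z$, so $E[\mathcal Z]=1$.

Let $X^{(n)}$ be the polygonal interpolation of the observations. It converges in law to $X$ under both $P_{\theta_0,n}$ and $P_{\theta_n,n}$. For bounded continuous $g\ge0$ on path space, Fatou's lemma gives
\[
E[g(X)\mathcal Z]\le\liminf E_{\theta_0}[g(X^{(n)})e^{\Lambda_n(h)}]\le\lim E_{\theta_n}[g(X^{(n)})]=E[g(X)].
\]
Applying this also to $\|g\|_\infty-g$ shows that equality holds. Hence $E[e^{h^\top\Delta}|X]=e^{h^\top\Gamma h/2}$ for every $h$. So $\Delta$ is $N(0,\Gamma)$ conditionally on $X$, whatever the subsequence. This proves Point~2 under (H3).

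\medskip\noindent
{\it Step 5: localization.}
Assume only (H1) and (H2). Given $\eta>0$, choose an open set $O'$, relatively compact in $O$, in which $X$ stays with probability greater than $1-\eta$. Take $\chi,\chi_1\in C_c^\infty(O)$ with $\chi_1=1$ on $O'$ and $\chi=1$ near the support of $\chi_1$. Define a model on $\R^m$, with $m$ additional noises, by
\[
\bar V_j^\theta=\chi V_j+\chi_1(V_j^\theta-V_j)\quad(0\le j\le r),\qquad\bar V_{r+b}=(1-\chi_1)\partial_b\quad(1\le b\le m).
\]
This model is elliptic where $\chi_1\neq1$, and uniformly so outside a compact set. It contains the original brackets where $\chi_1=1$. Hence it satisfies (H3). Its tangent models on $O'$ are the original ones. Since $O'$ can be arbitrarily large, Point~1 follows.

The two processes agree until they leave $O'$, and the localized process is continuous in probability with respect to $\theta$. So for $\theta$ near $\theta_0$ and all $n$, the two laws of the observations are within $2\eta$ in total variation. Let $p,\bar p$ be their densities at $\theta_0$ and $q,\bar q$ their densities at $\theta_n$, with respect to a common measure. We have
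\[
\Big|\frac qp-\frac{\bar q}{\bar p}\Big|\le\frac{|q-\bar q|}p+\frac{\bar q}{\bar p}\,\frac{|p-\bar p|}p.
\]
By Markov's inequality, this is $O(\eta^{1/4})$ outside an event of probability $O(\eta^{1/4})$. Let $n\to\infty$ and then $\eta\to0$. The finite-dimensional laws of $\Lambda_n$ converge, jointly with $X$, to those of $h\mapsto h^\top\Gamma^{1/2}\mathcal N-\frac12h^\top\Gamma h$.

Define $\Delta_n$ and $T_n$ by quadratic interpolation of $\Lambda_n$ at $0$, $\pm e_a$ and $e_a+e_{a'}$ ($a<a'$). Set them to zero if one of these values is infinite, and replace $T_n$ by its positive part. These statistics satisfy (L).
\qed

\begin{small}
\begin{thebibliography}{99}
\bibitem{bel96} A.~Bella\"iche. The tangent space in sub-Riemannian geometry. In {\it Sub-Riemannian Geometry}, Progr. Math. 144, 1--78. Birkh\"auser, 1996.
\bibitem{cgn} E.~Cl\'ement, A.~Gloter and H.~Nguyen. LAMN property for the drift and volatility parameters of a SDE driven by a stable L\'evy process. {\it ESAIM Probab. Stat.} 23:136--175, 2019.
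\bibitem{dm10} F.~Delarue and S.~Menozzi. Density estimates for a random noise propagating through a chain of differential equations. {\it J. Funct. Anal.} 259:1577--1630, 2010.
\bibitem{fo} M.~Fukasawa and T.~Ogihara. Malliavin calculus techniques for local asymptotic mixed normality and their application to degenerate diffusions. arXiv:2005.14599. Published, with ``hypoelliptic'' in the title, in {\it Bernoulli} 30:983--1006, 2024.
\bibitem{gg08} A.~Gloter and E.~Gobet. LAMN property for hidden processes: the case of integrated diffusions. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 44:104--128, 2008.
\bibitem{gy21} A.~Gloter and N.~Yoshida. Adaptive estimation for degenerate diffusion processes. {\it Electron. J. Stat.} 15:1424--1472, 2021.
\bibitem{gob01} E.~Gobet. Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. {\it Bernoulli} 7:899--912, 2001.
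\bibitem{haj70} J.~H\'ajek. A characterization of limiting distributions of regular estimates. {\it Z. Wahrsch. Verw. Gebiete} 14:323--330, 1970.
\bibitem{haj72} J.~H\'ajek. Local asymptotic minimax and admissibility in estimation. In {\it Proc. Sixth Berkeley Symp.}, Vol.~I, 175--194, 1972.
\bibitem{her91} H.~Hermes. Nilpotent and high-order approximations of vector field systems. {\it SIAM Rev.} 33:238--264, 1991.
\bibitem{hor67} L.~H\"ormander. Hypoelliptic second order differential equations. {\it Acta Math.} 119:147--171, 1967.
\bibitem{ibg} Y.~Iguchi, A.~Beskos and M.~Graham. Parameter inference for degenerate diffusion processes. arXiv:2307.16485.
\bibitem{ik} D.~O. Ivanenko and A.~M. Kulik. Malliavin calculus approach to statistical inference for L\'evy driven SDE's. arXiv:1301.5141.
\bibitem{jeg82} P.~Jeganathan. On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. {\it Sankhy\=a Ser. A} 44:173--212, 1982.
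\bibitem{jeg83} P.~Jeganathan. Some asymptotic properties of risk functions when the limit of the experiment is mixed normal. {\it Sankhy\=a Ser. A} 45:66--87, 1983.
\bibitem{kus03} S.~Kusuoka. Malliavin calculus revisited. {\it J. Math. Sci. Univ. Tokyo} 10:261--277, 2003.
\bibitem{ks87} S.~Kusuoka and D.~Stroock. Applications of the Malliavin calculus, III. {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34:391--442, 1987.
\bibitem{ly00} L.~Le~Cam and G.~L. Yang. {\it Asymptotics in Statistics}, 2nd ed. Springer, 2000.
\bibitem{nua06} D.~Nualart. {\it The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
\bibitem{rs76} L.~P. Rothschild and E.~M. Stein. Hypoelliptic differential operators and nilpotent groups. {\it Acta Math.} 137:247--320, 1976.
\end{thebibliography}
\end{small}

\appendix

\section{Proof of Theorem~\ref{thm:kernel}}

Use the chart of Lemma~\ref{lem:chart}, and put $\hat Z_{b,t}=(Z_b)_t^{[w_b]}$ and $\s=\sum_ah_a\s_a(x)$. The generator of $\hat X^{sh}$ has the form $\hat L_t+s\hat B_t+s^2\hat B'_t$. Since
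\[
\partial_{\theta_a}L=\partial_{\theta_a}V_0+\frac12\sum_{i\ge1}\big((\partial_{\theta_a}V_i)V_i+V_i(\partial_{\theta_a}V_i)\big),
\]
formula (\ref{push}) gives
\[
\hat B_t=\sum_ah_a\lim_{\ep\to0}\ep^{k_a+1}(\Psi_{\ep,t})_*\partial_{\theta_a}L=\sum_\beta\s_\beta\hat Z_t^\beta.
\]

Let $f$ be smooth, with all derivatives of polynomial growth. Let $f_t(y)$ be the expectation of $f(\hat X^0_1)$ when the process starts from $y$ at time $t$. The flow is polynomial in $y$, with coefficients in every $L^p$. So $f_t$ has the same growth property, and it solves the backward equation. Let $\hat S$ be the score of the tangent model. Differentiability in quadratic mean, the moment bounds, and It\^o's formula for $f_t(\hat X_t^{sh})$ yield
\begin{equation}\label{duhamel}
E[f(\hat X_1^0)\,h^\top\hat S]=\frac d{ds}E[f(\hat X_1^{sh})]\Big|_{s=0}=\int_0^1E[(\hat B_tf_t)(\hat X_t^0)]\,dt.
\end{equation}
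If $\s=0$, the right side vanishes for all $f$, and hence $h^\top\hat S=0$.

If $\s\neq0$, choose $\alpha$ with $\s_\alpha\neq0$ and $w(\alpha)$ minimal, and take $f(y)=y^\alpha$. The operators $\hat Z_{b,t}$, $\hat Z_{b,t}-\hat Z_{b,0}$ and $\hat L_t$ lower the weighted degree of a polynomial in $y$ by at least $w_b$, $w_b+2$ and $2$, respectively. Thus $f_t-f$ is a polynomial of degree less than $w(\alpha)$, and
\[
\hat B_tf_t=\sum_{w(\beta)=w(\alpha)}\s_\beta\hat Z_0^\beta y^\alpha=\alpha!\,\s_\alpha.
\]
The last equality holds because $\hat Z_0^\beta y^\alpha$ is the constant $Z^\beta\psi^\alpha(x)$, which is given by (\ref{second}). So (\ref{duhamel}) is nonzero, and $h^\top\I(x)h>0$.

For the last assertion, the symbols remain independent near $x_0$ by continuity, and $X$ spends positive time there.
\qed

\section{Equiregular models and chains}

\subsection{Proof of Theorem~\ref{thm:equi}}

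By equiregularity, $\D_k$ is a smooth bundle over $O\times\Theta$, and $\M_k^\theta$ consists of all its sections at $\theta$. For $k\ge1$, let
\[
\mathcal E_k(\theta)=\{u\in\R^d:\partial_uV_j^\theta\in\M^\theta_{k+\nu_j}\text{ for all }j\}.
\]
These spaces increase with $k$ and equal $\R^d$ from some fixed index on. Each is the common kernel of a family of linear forms depending smoothly on $\theta$. Their dimensions are therefore upper semicontinuous, and they are locally constant on an open dense set $\Theta'$. On $\Theta'$ the $\mathcal E_k$ are smooth bundles.

Near $\theta_0\in\Theta'$, choose vector fields $U_1,\dots,U_d$ on $\Theta$ and integers $k_a$ such that $\{U_a:k_a\le k\}$ is a frame of $\mathcal E_k$ for each $k$. If $d=1$, take $U_1=\partial_\theta$. Let $\mathfrak M_k$ be the space of sections of $\D_k$ that are smooth in $(x,\theta)$. By construction, $U_aV_j\in\mathfrak M_{k_a+\nu_j}$. Leibniz's rule and (\ref{filt}) give $U_aV_I\in\mathfrak M_{|I|+k_a-1}$, by induction on the word. Hence $U_a\mathfrak M_k\subset\mathfrak M_{k+k_a-1}$. In the coordinates $\vartheta\mapsto e^{\vartheta_dU_d}\circ\dots\circ e^{\vartheta_1U_1}(\theta_0)$, we obtain
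\[
\partial_\vartheta^\alpha V_j|_{\vartheta=0}=U_1^{\alpha_1}\cdots U_d^{\alpha_d}V_j|_{\theta_0}\in\M_{\langle\alpha\rangle+\nu_j+1-|\alpha|}.
\]
This implies (H2).

\medskip\noindent
{\it Point 1.}
Suppose that $\sum_ah_a\s_a\equiv0$ with $h\neq0$. Symbols with different $k_a$ have disjoint supports in $\beta$. We may therefore assume that $h$ is supported on $\{a:k_a=k\}$ for one $k$. Put $u=\sum_ah_aU_a(\theta_0)$, and denote $\partial_u$ by a dot. Then $\dot L$ involves only the $Z^\beta$ with $w(\beta)\le k$. If $k=1$, this says that $u$ is a Girsanov direction.

Let $k\ge2$, and let $\sigma$ be the matrix with columns $V_1,\dots,V_r$. The second-order part of $\dot L$ shows that $\dot\sigma\sigma^\top+\sigma\dot\sigma^\top$ has range in $\D_{k-1}$. If $\omega\perp\D_{k-1}(x)$, then $\omega^\top\sigma=0$, and so $\omega^\top\dot\sigma\sigma^\top=0$. Since the rank of $\sigma$ is constant in $\theta$, the matrix $\dot\sigma$ maps $\mathrm{Ker}\,\sigma$ into $\mathrm{Im}\,\sigma$. Thus $\omega^\top\dot\sigma$ vanishes on both $\mathrm{Im}\,\sigma^\top$ and $\mathrm{Ker}\,\sigma$, and so it is zero.

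We have shown that $\dot V_i\in\M_{k-1}$ for $i\ge1$. It follows that $\dot V_0=\dot L-\frac12\sum_i(\dot V_iV_i+V_i\dot V_i)$ involves only weights at most $k$, so $\dot V_0\in\M_k$. Hence $u\in\mathcal E_{k-1}(\theta_0)$, which contradicts the choice of the frame.

\medskip\noindent
{\it Point 2.}
By Theorem~\ref{thm:kernel}, $h^\top\Gamma h=0$ if and only if $\sum_ah_a\s_a(X_t)=0$ for almost every $t$. By continuity, this holds if and only if it holds for every $t$.

\medskip\noindent
{\it Point 3.}
The symbols are analytic in local frames of brackets. By Point~1 and connectedness, the zero set of $\sum_ah_a\s_a$ is Lebesgue-null for each $h\neq0$. Put $\mathcal K_i=\bigcap_{1\le l\le i}\mathrm{Ker}\,\I(X_{l/d})$ and $\mathcal K_0=\R^d$. Given the past, $X_{(i+1)/d}$ has a density by H\"ormander's theorem. Therefore $\dim\mathcal K_{i+1}<\dim\mathcal K_i$ almost surely on $\{\mathcal K_i\neq0\}$. So $\mathcal K_d=0$ almost surely, and Point~2 applies.
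\qed

\subsection{Proof of Corollary~\ref{cor:chain}}

Let $\mathcal G_l$ be the Lie algebra of vector fields whose blocks after the $l$th vanish. The Stratonovich correction lies in $\mathcal G_1$. For $Y\in\mathcal G_l$, we have $[V_0,Y]\in\mathcal G_{l+1}$, and its $(l+1)$th block is $-(\partial_{x^l}b^{l+1})Y^l$. Together with the rank assumptions, this gives $\M_{2l-1}=\M_{2l}=\mathcal G_l$, and hence (H1).

Assign $k=1$ to $\theta^1$ and $k=2l-2$ to $\theta^l$ for $l\ge2$. Every parameter derivative of $V_i$, $i\ge1$, lies in $\mathcal G_1$. A derivative of $V_0$ that involves $\theta^l$ lies in $\mathcal G_l$. This proves (H2).

Translation by $-x$ is a privileged chart, with weight $2l-1$ on the $l$th block. For $Y\in\mathcal G_l$ we get $Y_t^{[2l-1]}=e^{-t\mathsf A}\iota_lY^l(x)$ and $Y_t^{[2l]}=0$. Write $h=(h^1,h')$ and $\sigma_h=\sigma+\sum_ah^1_a\partial_{\theta_a^1}\sigma$. Then
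\[
e^{\mathsf A}\hat X_1^h=Mh'+\int_0^1e^{(1-t)\mathsf A}\iota_1\sigma_h\,dW_t.
\]
This is a Gaussian model whose mean depends only on $h'$ and whose covariance depends only on $h^1$. Its information is block diagonal, with block $M^\top K^{-1}M$ for $h'$.

The $l$th block of the stochastic integral is $B_l\sigma_h\int_0^1(1-t)^{l-1}dW_t/(l-1)!$. Since $B_l$ factors through $B_{l'}$ for $l'<l$, an invertible triangular map independent of $h$ transforms these blocks into $B_l\sigma_h\int_0^1P_{l-1}(t)\,dW_t$. Here the $P_l$ are the orthonormal Legendre polynomials on $[0,1]$. The new blocks are independent, with covariances $B_l\sigma_h\sigma_h^\top B_l^\top$. Adding their informations gives $\I^1$.
\qed

\section{Proof of Proposition~\ref{prop:counter}}

The bracket $[V_1,V_0]$ is a nowhere vanishing multiple of $\partial_2$. Also $[\partial_2,V_0]=\partial_3+2x_2\partial_4$, $[\partial_2,[\partial_2,V_0]]=2\partial_4$ and $[\partial_2,V_2]=\partial_5$. Thus (H1) holds. The operator $\partial_\theta L=-(x_2-\theta)\partial_5^2$ is not a vector field, so there is no Girsanov direction.

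The law of the first four coordinates does not depend on $\theta$. Given $W^1$, the increments of $X^5$ are independent centered Gaussian variables with variances $v_j(\theta)=\int_{(j-1)/n}^{j/n}(X_t^2-\theta)^2dt$. These variances are functions of the observed increments of $X^3$ and $X^4$. Hence
\[
\Lambda_n(h)=\frac12\sum_{j=1}^n\big\{(1-\rho_j(h))\chi_j+\log\rho_j(h)\big\},\qquad
\rho_j(h)=\frac{\mu_j^2+\tau_j^2}{(\mu_j-nr_nh)^2+\tau_j^2}.
\]
Here the $\chi_j$ are independent $\chi^2_1$ variables, independent of $W^1$. The numbers $\mu_j$ and $\tau_j^2$ are the mean and variance of $n(X^2_t-\theta_0)$ for $t$ uniform on the $j$th interval.

The slope of $X^2$ lies in $(1,3)$. So $X^2$ crosses $\theta_0$ exactly once, in an interval whose index we call $J$, and
\[
\tfrac1{12}\le\tau_j^2\le\tfrac34,\qquad|\mu_J|\le3,\qquad|\mu_j|\ge|j-J|-1.
\]
Suppose that LAMN holds. Passing to a subsequence, let $nr_n\to c\in[0,\infty]$.

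If $c=0$, then $|\rho_j(h)-1|\le C_hnr_n/(1+|j-J|)$ for large $n$. Thus $\sum_j(\rho_j(h)-1)^2\to0$, and $\Lambda_n(h)\to0$ in probability. This forces $\Gamma=0$, a contradiction.

Let $c>0$. For a function $F$, put
\[
\mathcal R_hF=F(h)-\tfrac12h(h+1)F(1)-\tfrac12h(h-1)F(-1).
\]
Condition (L) implies $\mathcal R_h\Lambda_n\to0$ in probability. Given $W^1$ and the $\chi_j$ with $j\neq J$, this quantity is an affine function of $\chi_J$ with slope $\frac12\mathcal R_h(1-\rho_J)$. Since $\chi_J$ has a fixed density, the slope must tend to zero in probability.

Along a further subsequence, $(\mu_J,\tau_J)$ converges in law. Then $\rho_J$ converges in finite-dimensional law to a random function $\rho$ with $\rho(0)=1$ and $\rho(h)\to0$ as $|h|\to\infty$. (If $c=\infty$, then $\rho(h)=0$ for $h\neq0$.) Almost surely, $\mathcal R_h(1-\rho)=0$ for all $h\in\mathbb Z$, so $\rho$ agrees with a polynomial on $\mathbb Z$. This is impossible.
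\qed

\section{Nondegeneracy of the Malliavin matrix}

\begin{lemma}\label{lem:norris}
In the setting of Proposition~\ref{prop:step}, there is $\ep_0>0$ such that, for every $p$, the moment $E[\|\gamma^{-1}\|^p]$ is bounded uniformly in $\ep,s\in[0,\ep_0]$, $x$ and $c$.
\end{lemma}

\begin{proof}
Define $\phi_I$ for all words by $\phi_{Ij}=Y_j\phi_I+Q_j\phi_I$. By (\ref{Q}) and induction, $\phi_I=e_I+O(\ep+s)$ in $C_b^\infty$ for $I\in\A$. Choose $\ep_0$ so small that
\begin{equation}\label{span}
\sum_{I\in\A}(z^\top\phi_I(y))^2\ge\tfrac12|z|^2\qquad(z\in\R^\A,\ y\in\R^m).
\end{equation}
For a unit vector $v$, put $z_I(t)=v^\top A_t\phi_I(\xi_t)$. Let $\|\cdot\|$ denote the norm of $L^2[0,1]$. Then $v^\top\gamma v=\sum_{i\ge1}\|z_{(i)}\|^2$, and
\[
dz_I=\sum_{j\ge0}z_{Ij}\circ dW^j=\sum_{i\ge1}z_{Ii}\,dW^i+\Big(z_{I0}+\frac12\sum_{i\ge1}z_{Iii}\Big)dt.
\]
For each word, $\sup_t|z_I(t)|$ has uniformly bounded moments of all orders.

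We use Norris's lemma \cite[Lemma~2.3.2]{nua06} in the following form. Suppose that $dy=a\,dt+u\cdot dW$ and $da=a'dt+u'\cdot dW$, and that $\sup_t(|a|+|u|+|a'|+|u'|)$ has moments of all orders. Then
\[
P\big(\|y\|^2<\eta^{18},\ \|a\|^2+\|u\|^2\ge\eta\big)\le C_p\eta^p\qquad(0<\eta\le1)
\]
for every $p$, where $C_p$ depends only on $p$, $r$ and those moments.

Applied to $z_I$, the lemma controls each $z_{Ii}$ and the drift of $z_I$. Applied next to $z_{Ii}$, it controls $z_{Iii}$, and hence $z_{I0}$. After finitely many applications, we find $\kappa>0$ such that
\[
P\Big(v^\top\gamma v<\eta,\ \sum_{I\in\A}\|z_I\|^2\ge\eta^\kappa\Big)\le C_p\eta^p
\]
for every $p$. On the other hand, (\ref{span}) bounds this sum from below by $\frac12(\sup_t\|A_t^{-1}\|_{\rm op})^{-2}$, and the supremum has uniformly bounded moments. Therefore $P(v^\top\gamma v<\eta)\le C_p\eta^p$ for every $p$, uniformly in $v,\ep,s,x,c$.

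Cover the unit sphere by an $\eta^2/4$-net, whose size is a fixed power of $1/\eta$. If $\|\gamma\|_{\rm op}\le1/\eta$ and the smallest eigenvalue of $\gamma$ is below $\eta/2$, then $v^\top\gamma v<\eta$ at some point of the net. A union bound and the moments of $\gamma$ complete the proof.
\end{proof}

\section{An auxiliary lemma on privileged charts}

The following fact is classical \cite{her91,bel96}. We include a proof for our weights.

\begin{lemma}\label{lem:chart}
Assume (H1). The local inverse $\psi$ of $\Phi(y)=e^{y_mZ_m}\circ\dots\circ e^{y_1Z_1}(x)$ is a privileged chart, and
\begin{equation}\label{second}
Z^\beta f(x)=\partial^\beta(f\circ\Phi)(0)
\end{equation}
for every smooth $f$ and every $\beta$.
\end{lemma}

\begin{proof}
Differentiating in $y_m,\dots,y_1$, in that order, gives (\ref{second}).

Let $Y_i\in\M_{l_i}$. We show by induction on $p$ that $Y_1\cdots Y_pf(x)$ is a linear combination of the $Z^\beta f(x)$ with $w(\beta)\le\sum_il_i$. Write $Y_i$ as a constant combination of the $Z_b$ with $w_b\le l_i$, plus a field in $\M_{l_i}$ that vanishes at $x$, and expand the product. By (\ref{filt}), exchanging two adjacent factors costs a shorter product of the same total weight. A factor that vanishes at $x$ can be moved to the left, where it gives zero. The remaining products can be put in order. This proves the claim.

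Take $f=\psi_b$ and $Y\in\M_k$. The claim and (\ref{second}) show that $Z^\beta Y\psi_b(x)=0$ whenever $w(\beta)+k<w_b$. So the Taylor series of $(Y\psi_b)\circ\Phi$ contains only monomials of weight at least $w_b-k$. By Taylor's formula, $\ep^{k-w_b}(Y\psi_b)(\Phi(\mathsf d_\ep^{-1}y))$ converges in $C^\infty_{\rm loc}$. This function is the $b$th component of $\ep^k(\mathsf d_\ep\psi)_*Y$.
\end{proof}

\end{document}
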